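\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\vep{\varepsilon}

\title{Uniform boundary controllability of nonlinear\\ Fermi--Pasta--Ulam--Tsingou chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard finite difference scheme for the wave equation, or harmonic chain, is not controllable uniformly in the number $N$ of particles, because its group velocity vanishes at the highest frequency. We prove that nonlinearity removes this obstruction, with no filtering and no change of scheme or mesh. If the spring law has a nonzero quadratic term, a chain with one free end is locally exactly controllable by a single force at the other end, uniformly in $N$. The force is of size $T^{-2}$ in time $T$, and the corresponding bound on the trajectory is optimal. With a force at each end, uniform local controllability holds if and only if the spring law is not affine near rest. The proof uses the return method along a uniformly accelerated motion.
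\end{abstract}

\noindent{\bf Keywords:} FPUT chain, quasilinear wave equation, finite differences, vanishing group velocity, uniform controllability, return method

\noindent{\bf 2020 MR Subject Classification:} 93B05, 93C10, 35L72, 37K60, 65M06

\section{Introduction and main results}

Boundary controllability of the wave equation does not pass to its standard finite difference approximation. Infante and Zuazua \cite{IZ} showed that the observability constant blows up as the mesh size tends to zero, and Micu \cite{Micu} showed that the blow-up is exponential. The cause is the presence of wave packets with zero group velocity \cite{MZ}. The known remedies change the problem. One may filter the high frequencies or use two grids \cite{IZ,IgZ}, use another scheme \cite{CM}, or use a suitable nonuniform mesh \cite{EMZ}. We refer to the surveys \cite{Z05,EZ}.

Much less is known for nonlinear equations. The semilinear case is raised as an open problem in \cite{Z05}, and a two-grid method is shown to converge in \cite{Z06} for globally Lipschitz semilinear terms. The discretized \emph{quasilinear} wave equation is the Fermi--Pasta--Ulam--Tsingou (FPUT) chain. Sarychev \cite{Sar} studied its controllability for a fixed number of particles. Lu \cite{Lu} obtained quantitative estimates, on the time scale $N^3$, for pinned chains whose anharmonicity is $O(N^{-3})$. To our knowledge, no exact controllability result uniform in $N$ is known for the FPUT chain. This paper gives such a result.

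Let $N\ge3$ and $h=1/N$. We consider
\begin{equation}\label{chain}
\ddot y_j=\frac{p_j-p_{j-1}}h\quad(1\le j\le N),\qquad
p_j=\sigma\Big(\frac{y_{j+1}-y_j}h\Big)\quad(1\le j\le N-1),
\end{equation}
where the end forces $p_0=f_0(t)$ and $p_N=f_1(t)$ are the controls. This is the usual scheme for $y_{tt}=\sigma(y_x)_x$. In the variables $y_j/h$ and $t/h$ it is the FPUT chain, so a time $T$ below is a time $NT$ in lattice units.

We assume that $\sigma\in C^\infty(\R)$, $\sigma(0)=0$, $\frac12\le\sigma'\le2$, and that all derivatives of $\sigma$ are bounded. For small strains this is no restriction. Any smooth law with $\sigma'(0)>0$ reduces to this case by subtracting a constant load, rescaling time and modifying $\sigma$ away from $0$. We set $a=\sigma'\circ\sigma^{-1}$, so that $\frac12\le a\le2$ and $a'\circ\sigma=\sigma''/\sigma'$.

It is convenient to interlace velocities and tensions. Put
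\[
z_{2j-1}=\dot y_j,\qquad z_{2j}=p_j,\qquad x_k=\frac{kh}2,\qquad (Dz)_k=\frac{z_{k+1}-z_{k-1}}h .
\]
Then \eqref{chain} becomes
\begin{equation}\label{sys}
\dot z_k=a_k(Dz)_k\quad(1\le k\le 2N-1),\qquad
a_k=\begin{cases}1,&k\text{ odd},\\ a(z_k),&k\text{ even},\end{cases}
\end{equation}
with $z_0=f_0$ and $z_{2N}=f_1$. The state is $z=(z_1,\dots,z_{2N-1})$. We measure it in the discrete version of $H^2$, a natural space for classical solutions of the limit equation:
\[
|z|^2=h\sum_{k=1}^{2N-1}z_k^2+h\sum_{k=2}^{2N-2}(Dz)_k^2+h\sum_{k=3}^{2N-3}(D^2z)_k^2 .
\]
When the left end is free, that is $f_0=0$, we use the norm $|z|_F$ in which all three sums start at $k=1$, with the conventions $z_0=0$ and $(Dz)_0=0$. It encodes the compatibility conditions at that end.

Our main result is the following.

\begin{thm}\label{T1}
Assume that $\sigma''(0)\ne0$ and let $f_0=0$. There exist $T_0>0$ and $C>0$ such that, for every $T\ge T_0$, there exists $\delta>0$ with the following property. For every $N\ge3$ and all states with $|z^0|_F,|z^1|_F\le\delta$, there exists $f_1\in C^1([0,T])$ such that the solution of \eqref{sys} with $z(0)=z^0$ satisfies $z(T)=z^1$ and
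\begin{equation}\label{bounds}
\|f_1\|_{C^1([0,T])}+\max_{t,k}|(Dz)_k(t)|\le \frac C{T^2},\qquad \max_t|z(t)|_F\le \frac CT .
\end{equation}
\end{thm}

With two controls we obtain a necessary and sufficient condition.

\begin{thm}\label{T2}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\sigma$ is not affine on any neighborhood of $0$.
\item[\rm(b)] For every $\mu>0$ there exist $T,\delta>0$ such that, for every $N\ge3$ and all states with $|z^0|,|z^1|\le\delta$, some controls $f_0,f_1\in C^1([0,T])$ steer \eqref{sys} from $z^0$ to $z^1$ in time $T$ with
\[
\|f_0\|_{C^1([0,T])}+\|f_1\|_{C^1([0,T])}+\max_t|z(t)|\le\mu .
\]
\end{itemize}
\end{thm}

The last theorem shows that the bound $T^{-2}$ on $Dz$ cannot be improved, however small the data are. It also shows that a clamped end behaves differently from a free one.

\begin{thm}\label{T3}
There exists $c>0$, depending only on $\sigma$, such that the following holds for all $T\ge1$, $M>0$, $\delta>0$ and all sufficiently large $N$.
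\begin{itemize}
\item[\rm(i)] There is a state with $|z^0|_F\le\delta$ that no controls steer to $0$ in time $T$ along a trajectory satisfying $|z(t)|\le M$ and $|(Dz)_k(t)|\le cT^{-2}$ for $2\le k\le 2N-2$.
\item[\rm(ii)] There is a state with $|z^0|\le\delta$ and $z^0_1=0$ that no controls steer to $0$ in time $T$ along a trajectory satisfying $|z(t)|\le M$, $\dot y_1\equiv0$ and $|\ddot y_j(t)|\le M(j-1)h$ for all $j$.
\end{itemize}
\end{thm}

The states in Theorem \ref{T3} are explicit, and they satisfy the required bounds at $t=0$. The last condition in (ii) holds when the second differences of the tension are bounded up to the wall. It is an additional regularity assumption, and we do not know whether it can be dropped.

\begin{rem}
The discrete controls approximate exact controls of the continuous equation. Indeed, in Theorem \ref{T1} the piecewise affine interpolants of the velocities and tensions are uniformly Lipschitz in $(t,x)$. Suppose that the interpolated data converge uniformly as $N\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of controls and trajectories converges uniformly to a control and a Lipschitz solution of $u_t=p_x$, $\sigma^{-1}(p)_t=u_x$ joining the limit data.
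\end{rem}

\begin{rem}
The state $z$ determines $(y,\dot y)$ up to a translation of the chain. This translation can also be controlled, with piecewise $C^1$ forces and in a longer time independent of $N$. The uniform motions with velocity $\pm\delta$ are admissible states in Theorem \ref{T1}. Pass through both of them on the way from $z^0$ to $z^1$. The three transfers move the center of mass by a bounded amount, and the times spent in the two uniform motions can be chosen to correct it.
\end{rem}

Let us explain the mechanism. In a static medium with coefficient $a(x)$, the rays of the scheme have Hamiltonian $2\sqrt{a}\sin(\xi/2)$. Their velocity $\sqrt a\cos(\xi/2)$ vanishes at $\xi=\pi$, but their acceleration equals $a_x/2$ at every frequency. Now a nonlinear chain that is accelerated at the rate $\vep$ carries a tension $\vep x$, and hence a gradient of $a$ of order $\vep$. All rays then leave in a time of order $|\vep|^{-1/2}$. We therefore apply Coron's return method \cite{C92,Cbook} along a trajectory that starts from rest, accelerates uniformly, and comes back to rest.

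Several ingredients come from earlier work. A uniformly accelerated trajectory was used by Coron \cite{C02} for a water tank. Coron, Glass and Wang \cite{CGW} used the return method to make a vanishing characteristic speed nonzero, by first moving to a nearby constant state. We take this step in Theorem \ref{T2} to reach a state where $\sigma''\ne0$. It does not suffice here, since the group velocity vanishes at every constant state. That a monotone medium restores uniform observability was discovered by Ervedoza, Marica and Zuazua \cite{EMZ} for linear equations on fixed concave meshes; see also the ray analysis in \cite{BMZ}. Proposition \ref{obs} is an estimate of this kind for small, time-dependent gradients, which are produced by the solution itself. We also use the exchange of $t$ and $x$ as in \cite{LR}, duality \cite{Lions}, and a fixed point argument as in \cite{Z93}.

Throughout, $C$ denotes constants depending at most on $\sigma$. Constants $C_T$ may also depend on $T$ and on the number $p_*$ introduced below. No constant depends on $N$.

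Section 2 constructs the reference trajectory. Section 3 contains the controllability proofs, and Section 4 the obstructions. Examples are given in Section 5. Appendix A proves the propagation result used in Section 4.

\section{Construction of the reference trajectory}

Fix $p_*\in\R$ with $a'(p_*)\neq0$. Let $\kappa\ge1$ be the absolute constant given by Proposition \ref{obs} below. For $T>0$ set
\begin{equation}\label{param}
\tau=\frac T3,\qquad J=[\tau,2\tau],\qquad \gamma=\frac\kappa{\tau^2},\qquad \vep=\frac{4\gamma}{a'(p_*)} .
\end{equation}

\begin{prop}\label{traj}
For $T$ large enough, there exists a smooth solution $(\bar u,\bar p)$ of
\begin{equation}\label{psys}
\bar u_t=\bar p_x,\qquad \bar p_t=a(\bar p)\bar u_x\qquad\text{on }[0,T]\times[-1,5]
\end{equation}
with the following properties.
\begin{itemize}
\item[\rm(1)] $(\bar u,\bar p)=0$ at $t=0$ and at $t=T$.
\item[\rm(2)] $(\bar u,\bar p)=(\vep t,\,p_*+\vep x)$ for $t\in J$.
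\item[\rm(3)] $|\bar u|\le C(|p_*|+|\vep|T)$. Moreover $\bar p$ and the derivatives of order one and two of $(\bar u,\bar p)$ are bounded by $C(|p_*|+|\vep|)$.
\item[\rm(4)] If $p_*=0$, then $\bar p(t,0)=\bar u_x(t,0)=0$.
\end{itemize}
\end{prop}

\begin{proof}
We solve \eqref{psys} with $x$ as the evolution variable and with data $(\bar u,\bar p)(t,0)=(g(t),q(t))$, where $g,q\in C_c^\infty(\R)$. The Riemann invariants $w_\pm=\bar u\pm\int_0^{\bar p}a^{-1/2}$ satisfy $\partial_xw_\pm=\pm a(\bar p)^{-1/2}\partial_tw_\pm$. The speeds are smooth functions of $w_+-w_-$ with bounded derivatives, and are less than $2$ in modulus.

Put $\nu=\|g'\|_{C^1}+\|q'\|_{C^1}$. We use the following classical fact, obtained by integration along characteristics (see \cite[Section 4.2]{Hor}). There is $\nu_0>0$, depending only on $\sigma$, such that for $\nu\le\nu_0$ a smooth solution exists on $\R\times[-1,5]$, with derivatives of order one and two bounded by $C\nu$. Furthermore, two solutions with the same data on $[t-10,t+10]$ coincide on $\{t\}\times[-1,5]$.

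Choose $\Theta_1,\Theta_2\in C_c^\infty((\frac18,\frac78))$ with $\Theta_1(s)=s$ and $\Theta_2(s)=1$ on $[\frac14,\frac34]$. Take
\[
g(t)=\vep T\,\Theta_1(t/T),\qquad q(t)=p_*\Theta_2(t/T).
\]
Then $\nu\le C(|\vep|+|p_*|/T)$, which tends to $0$ as $T\to\infty$. This gives existence and (3). Both $0$ and $(\vep t,p_*+\vep x)$ solve \eqref{psys}, so uniqueness gives (1) and (2) when $T\ge120$. If $p_*=0$, then $q=0$, and (4) follows from the second equation.
\end{proof}

We shall work on a longer chain, with sites $0\le k\le n:=8N$, so that $x_n=4$. Let $H=\R^{n-1}$, with $\langle v,w\rangle=h\sum v_kw_k$ and norm $\|\cdot\|$. Elements of $H$ are always extended by $w_0=w_n=0$. Then $D$ is a skew-symmetric operator on $H$, and $\|hD\|\le2$. We put
\[
(Vw)_k=\tfrac12(w_{k+1}+w_{k-1}),\qquad \|w\|_2=\|w\|+\|Dw\|+\|D^2w\| .
\]
The one-dimensional discrete Sobolev inequality, applied to the odd and to the even sites, gives
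\begin{equation}\label{sob}
\|w\|_\infty\le C(\|w\|+\|Dw\|),\qquad \|w\|_\infty+\|Dw\|_\infty\le C\|w\|_2 .
\end{equation}

Let $\bar z_k=\bar u(t,x_k)$ for odd $k$ and $\bar z_k=\bar p(t,x_k)$ for even $k$, with $-1\le k\le n+1$. Define the consistency error $R(t)\in H$ by
\[
R_k=\bar a_k(D\bar z)_k-\dot{\bar z}_k\qquad(1\le k\le n-1),
\]
where $\bar a_k$ is the coefficient in \eqref{sys} evaluated at $\bar z$. Taylor's formula gives $|R_k|\le C_Th^2$, and $|R_{k+2}-R_k|\le C_Th^3$ for $1\le k\le n-3$. Hence $(D^2R)_k=O(h)$, except at $k=2$ and $k=n-2$, where it is $O(1)$. Therefore
\begin{equation}\label{res}
\|R(t)\|_2\le C_Th^{1/2}.
\end{equation}

\section{Proof of controllability}

Fix a smooth function $\chi:[0,4]\to[0,1]$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[\frac52,4]$. We first control the long chain by a distributed source supported where $\chi\neq0$, and then restrict the solution to the original chain. A sequence, or a function evaluated at the points $x_k$, is identified with the corresponding diagonal matrix.

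The key step is an observability inequality that holds at all frequencies.

\begin{prop}\label{obs}
There exists an absolute constant $\kappa\ge1$ with the following property. Let $\Gamma\ge1$, let $J$ be an interval of length $\tau\ge\tau_0(\Gamma)$, and let $h\le\gamma:=\kappa/\tau^2$. Let $a_k:J\to[\frac12,2]$, $0\le k\le n$, be Lipschitz functions such that $|\dot a_k|\le\Gamma\gamma$ and
\begin{equation}\label{mono}
a_k=1,\qquad \gamma\le(Da)_k\le\Gamma\gamma\qquad\text{for odd }k .
\end{equation}
Put $A=\operatorname{diag}(a_1,\dots,a_{n-1})$. Then every Lipschitz $\psi:J\to H$ with $\|\dot\psi-AD\psi\|\le\Gamma\gamma\|\psi\|$ almost everywhere satisfies
\[
\max_J\|\psi\|^2\le\tau\int_J\|\chi\psi\|^2\,dt .
\]
\end{prop}

\begin{proof}
In this proof $C$ and $C_1$ are absolute constants. We take $\tau_0$ so large that $\Gamma\gamma\le\frac18$. Put $F=\dot\psi-AD\psi$, and write $\psi=\psi^o+\psi^e$ for the parts of $\psi$ on the odd and on the even sites.

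\smallskip\noindent\emph{Step 1: the weighted energy flux.}
Let $m$ be a smooth function with $m(x)=1+x$ on $[0,3]$ and $m=0$ on $[\frac72,4]$. Put $m_k=m(x_k+h/4)$, $d_k=m_k-m_{k-1}$ and
\[
Q_1=-h\sum_{k=0}^{n-1}m_k\psi_k\psi_{k+1},\qquad (L\psi)_k=m_k\psi_{k+1}+m_{k-1}\psi_{k-1}.
\]
Then $Q_1=-\frac12\langle\psi,L\psi\rangle$, $\dot Q_1=-\langle\dot\psi,L\psi\rangle$ and $\|L\psi\|\le C(\|V\psi\|+h\|\psi\|)$. Using $\psi_{k+1}\psi_{k-1}=2(V\psi)_k^2-\frac12(\psi_{k+1}^2+\psi_{k-1}^2)$, we obtain the identity
\[
-\langle AD\psi,L\psi\rangle=\sum_{k=1}^{n-1}a_k\Big[2d_k(V\psi)_k^2+\Big(m_{k-1}-\frac{d_k}2\Big)\psi_{k-1}^2-\Big(m_k+\frac{d_k}2\Big)\psi_{k+1}^2\Big].
\]
Where $m$ is affine, the bracket equals
\[
h(V\psi)_k^2+(1+x_{k-1})\psi_{k-1}^2-(1+x_{k+1})\psi_{k+1}^2 .
\]
We collect the terms in $\psi_k^2$, leaving aside those in $(V\psi)_k^2$. For $k\ge2$ and $x_k\le\frac{11}4$, the coefficient is $h(1+x_k)(Da)_k$. This is zero for even $k$ and at least $h\gamma$ for odd $k$. For $k=1$ the coefficient is $(1+x_1)a_2$, which is larger than $h(1+x_1)(Da)_1$. For $x_k>\frac{11}4$, the coefficients of both $\psi_k^2$ and $(V\psi)_k^2$ are $O(h)$, and these terms involve only sites where $\chi=1$. Hence
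\begin{equation}\label{Q1}
\dot Q_1\ge\gamma\|\psi^o\|^2+\tfrac12\|V\psi\|^2-C\|\chi\psi\|^2-C\|F\|(\|V\psi\|+h\|\psi\|).
\end{equation}

\smallskip\noindent\emph{Step 2: the even sites.}
Let $Q_2=h^2\langle\psi^o,D\psi^e\rangle$. Then $|Q_2|\le h\|\psi\|^2$ and, by skew-symmetry,
\[
\dot Q_2\ge h^2\|D\psi^e\|^2-h^2\langle AD\psi^o,D\psi^o\rangle-Ch\|F\|\|\psi\| .
\]
We have $h^2\|D\psi^e\|^2=4\|\psi^e\|^2-4\|V\psi^e\|^2$ and $\|V\psi^e\|\le\|V\psi\|$. Thus
\begin{equation}\label{Q2}
\dot Q_2\ge4\|\psi^e\|^2-4\|V\psi\|^2-8\|\psi^o\|^2-Ch\|F\|\|\psi\| .
\end{equation}

\smallskip\noindent\emph{Step 3: integration in time.}
Put $Q=Q_1+\frac\gamma{16}Q_2$ and $\mathcal N^2=\|V\psi\|^2+\gamma\|\psi\|^2$. Since $h\le\gamma\le1$, \eqref{Q1} and \eqref{Q2} give
\[
\dot Q\ge\tfrac14\mathcal N^2-C\|\chi\psi\|^2-C\|F\|\mathcal N,\qquad |Q|\le C\|\psi\|\mathcal N .
\]
Let $\theta(t)=\sin(\pi(t-\min J)/\tau)$. We multiply by $\theta^2$ and use $\int\theta^2\dot Q=-2\int\theta\dot\theta Q$. By Young's inequality, for some $C_1\ge1$,
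\begin{equation}\label{hardy}
\gamma\int_J\theta^2\|\psi\|^2\le\int_J\theta^2\mathcal N^2\le C_1\int_J\big(\tau^{-2}+\Gamma^2\gamma^2\big)\|\psi\|^2+C_1\int_J\|\chi\psi\|^2 .
\end{equation}
We now fix $\kappa=64C_1$. The energy $\mathcal E=\langle A^{-1}\psi,\psi\rangle$ satisfies $|\dot{\mathcal E}|\le C\Gamma\gamma\mathcal E$, and $\Gamma\gamma\tau=\Gamma\kappa/\tau$. So for $\tau_0$ large, $\mathcal E$ varies at most by a factor $2$ on $J$, and also $64C_1\Gamma^2\gamma\le1$. Put $S=\max_J\|\psi\|^2$. Then $\|\psi\|^2\ge S/8$ on $J$, and \eqref{hardy} yields
\[
\frac{\gamma\tau S}{16}\le\frac{\gamma\tau S}{32}+C_1\int_J\|\chi\psi\|^2 .
\]
Since $\gamma\tau=64C_1/\tau$, the proposition follows.
\end{proof}

We next control the nonlinear long chain near $\bar z$.

\begin{prop}\label{ctrl}
Let $a'(p_*)\ne0$ and let $T$ be large enough. There exist $\delta>0$ and $N_0$ such that the following holds for all $N\ge N_0$ and all $\zeta^0,\zeta^1\in H$ with $\|\zeta^0\|_2,\|\zeta^1\|_2\le\delta$. There is $\zeta\in C^1([0,T];H)$ with
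\[
\zeta(0)=\zeta^0,\qquad\zeta(T)=\zeta^1,\qquad\max_t\|\zeta(t)\|_2\le|\vep|,
\]
such that $z=\bar z+\zeta$ satisfies the equation in \eqref{sys} for $1\le k\le4N$.
\end{prop}

\begin{proof}
\emph{Step 1: freezing the coefficients.}
By \eqref{sob} we can choose $\rho\in(0,|\vep|]$ such that $\|w\|_2\le\rho$ implies $\|w\|_\infty+\|Dw\|_\infty\le|\vep|/2$. Let $\mathcal W$ be the set of Lipschitz maps $w:[0,T]\to H$ with $\|w(t)\|_2\le\rho$ and $\|\dot w(t)\|_\infty\le\rho$. It is a compact convex subset of $C([0,T];H)$. For $w\in\mathcal W$, set $a_k=1$ and $b_k=0$ for odd $k$, and
\[
a_k=a(\bar z_k+w_k),\qquad b_k=(D\bar z)_k\int_0^1a'(\bar z_k+sw_k)\,ds\qquad(k\text{ even},\ 0\le k\le n).
\]
With $A=\operatorname{diag}(a_k)$, consider the linear control system
\begin{equation}\label{lin}
\dot\zeta=AD\zeta+b\zeta+R+\chi v,\qquad \zeta(0)=\zeta^0,\qquad\zeta(T)=\zeta^1 .
\end{equation}
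If $\zeta=w$, then $(b\zeta)_k=(a_k-\bar a_k)(D\bar z)_k$. In that case $z=\bar z+\zeta$ satisfies $\dot z_k=a_k(Dz)_k+\chi(x_k)v_k$, which is \eqref{sys} for $x_k\le2$. So it suffices to find a fixed point.

For a sequence $c=(c_k)_{0\le k\le n}$, put
\[
[c]=\max_{1\le k\le n-1}|(Dc)_k|+\Big(h\sum_{k=2}^{n-2}(D^2c)_k^2\Big)^{1/2}.
\]
By Taylor's formula, $[a]+[b]+\|b\|_\infty+\|\dot a\|_\infty\le C_T$ on $[0,T]$.

On $J$ we have $b=0$, and $a_k=a(p_*+\vep x_k+w_k)$ for even $k$. For odd $k$ it follows that
\[
(Da)_k=a'(\xi_k)\big(\vep+(Dw)_k\big),\qquad|\xi_k-p_*|\le5|\vep| .
\]
For $T$ large, $a'(\xi_k)/a'(p_*)\in[\frac12,2]$. By \eqref{param}, we obtain on $J$
\begin{equation}\label{onJ}
\gamma\le(Da)_k\le12\gamma\quad(k\text{ odd}),\qquad [a]+\|\dot a\|_\infty\le C|\vep|\le\Gamma_1\gamma,
\end{equation}
where $\Gamma_1$ depends only on $\sigma$ and $p_*$.

\smallskip\noindent\emph{Step 2: conjugation.}
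The discrete Leibniz rule reads
\begin{equation}\label{leib}
D^2(c\zeta)=c\,D^2\zeta+(D^2c)\,\zeta+2V\big((Dc)(D\zeta)\big).
\end{equation}
On $H$ it holds at the sites $2\le k\le n-2$. At $k=1$ and $k=n-1$, the commutator $[D^2,c]\zeta$ vanishes if $c_1=c_3$ and $c_{n-3}=c_{n-1}$. This is the case for $c=a$, $b$ and $\chi$. For these sequences, \eqref{sob} gives
\begin{equation}\label{comm}
\|[D^2,c]\zeta\|\le C[c]\,(\|\zeta\|+\|D\zeta\|).
\end{equation}
Let $\Lambda=I-\lambda^{-2}D^2$, where $\lambda\ge1$ will be chosen below. Since $D$ is skew-symmetric, $\|D^j\Lambda^{-1}\|\le\lambda^j$ for $j=0,1,2$. In the unknowns $Z=\Lambda\zeta$ and $G=\Lambda v$, equation \eqref{lin} becomes
\[
\dot Z=(AD+E)Z+\Lambda R+\chi_\Lambda G,\qquad E=([\Lambda,A]D+\Lambda b)\Lambda^{-1},\qquad\chi_\Lambda=\Lambda\chi\Lambda^{-1}.
\]
By \eqref{comm} and \eqref{onJ}, with constants independent of $\lambda$,
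\[
\|E\|\le C_T\ \text{ on }[0,T],\qquad\|E\|\le C\Gamma_1\gamma\ \text{ on }J,\qquad\|\chi_\Lambda-\chi\|\le C_2/\lambda ,
\]
where $C_2\ge1$ is absolute. Let $U(t,s)$ be the propagator of $AD+E$. Differentiating $\langle A^{-1}Z,Z\rangle$ shows that $\|U(t,s)\|\le C_T$ for all $s,t\in[0,T]$.

\smallskip\noindent\emph{Step 3: the linear control.}
Let $\varphi(t)=U(T,t)^*\varphi_T$, so that $\dot\varphi=DA\varphi-E^*\varphi$. Then $\psi=A\varphi$ satisfies
\[
\dot\psi-AD\psi=(\dot A-AE^*)A^{-1}\psi .
\]
Thus Proposition \ref{obs} applies on $J$ with a constant $\Gamma$ depending only on $\sigma$ and $p_*$, provided that $T\ge3\tau_0(\Gamma)$ and $h\le\gamma$. It gives
\[
\max_J\|\varphi\|^2\le16\tau\int_J\|\chi\varphi\|^2\le32\tau\int_J\|\chi_\Lambda^*\varphi\|^2+\frac{32\,C_2^2\tau^2}{\lambda^2}\max_J\|\varphi\|^2 .
\]
We fix $\lambda=8C_2\tau$ and absorb the last term. Hence the Gramian
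\[
\mathcal G=\int_0^TU(T,t)\chi_\Lambda\chi_\Lambda^*U(T,t)^*\,dt
\]
is invertible, and $\|\mathcal G^{-1}\|\le C_T$. The control
\[
G(t)=\chi_\Lambda^*U(T,t)^*\mathcal G^{-1}\Big(\Lambda\zeta^1-U(T,0)\Lambda\zeta^0-\int_0^TU(T,s)\Lambda R(s)\,ds\Big)
\]
solves \eqref{lin}. By \eqref{res}, $\|\zeta(t)\|_2+\|v(t)\|_2\le C_T(\delta+h^{1/2})$. By \eqref{lin} and \eqref{sob}, a bound of the same form holds for $\|\dot\zeta(t)\|_\infty$.

\smallskip\noindent\emph{Step 4: the fixed point.}
For $\delta$ small and $N_0$ large, the map $w\mapsto\zeta$ sends $\mathcal W$ into itself. It is continuous for uniform convergence, because $A(t)$ and $E(t)$ are continuous functions of $w(t)$, and the formula for $G$ involves no derivative of $w$. Schauder's theorem provides a fixed point.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Take $p_*=0$, so that $|\vep|=CT^{-2}$. Suppose first that $N\ge N_0$. Continue the odd and the even subsequences of $z^i$, $i=0,1$, affinely to the right. Multiply the result by a fixed smooth cutoff that equals $1$ on $[0,1]$ and vanishes for $x\ge\frac32$. By the discrete Sobolev inequality, this gives $\zeta^i\in H$ with $\|\zeta^i\|_2\le C|z^i|_F$.

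After reducing $\delta$, we apply Proposition \ref{ctrl}, restrict $z=\bar z+\zeta$ to $0\le k\le2N$, and put $f_1=z_{2N}$. By Proposition \ref{traj} (1) and (4), we have $z(0)=z^0$, $z(T)=z^1$ and $z_0\equiv0$. The bounds \eqref{bounds} follow from Proposition \ref{traj} (3), from $\|\zeta\|_2\le|\vep|$, and from $\dot f_1=a(f_1)(Dz)_{2N}$. The boundary terms in $|\bar z|_F$ are bounded by $C|\vep|$ because $\bar p(t,0)=\bar u_x(t,0)=0$.

There remain finitely many values $N<N_0$. For each of them, the linearization of \eqref{sys} at $0$ has a tridiagonal matrix with nonzero off-diagonal entries, and $f_1$ acts on the last coordinate. Kalman's condition therefore holds. Choose a finite-dimensional space of smooth controls on which the linearized endpoint map is bijective. The inverse function theorem gives a control from $z^0$ to $z^1$ such that control and trajectory tend to $0$ with the data. Reducing $\delta$ once more completes the proof. \qed

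\medskip
\noindent{\bf Proof of (a)$\Rightarrow$(b) in Theorem \ref{T2}.}
By (a), there are arbitrarily small $p_*$ with $a'(p_*)\ne0$. For $N\ge N_0$, place the chain on the sites $2N\le k\le4N$. Extend the data affinely on both sides, and multiply by a cutoff that equals $1$ on $[1,2]$ and is supported in $(\frac12,\frac52)$. Then $\|\zeta^i\|_2\le C|z^i|$. Apply Proposition \ref{ctrl}, and put $f_0=z_{2N}$ and $f_1=z_{4N}$.

The quantity to be estimated in (b) is at most $C(|p_*|+|\vep|T)$. We first choose $p_*$ small, and then $T$ large. Since $|\vep|T=36\kappa/(|a'(p_*)|T)$, this quantity can be made smaller than $\mu$. The values $N<N_0$ are treated as above, with $f_0=0$. \qed

\section{Proof of the obstructions}

The next proposition says that a packet at the highest frequency cannot be removed unless the gradient of $a$ is large enough to displace it. Its proof is given in Appendix A.

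\begin{prop}\label{trap}
Let $T\ge1$, $M>0$ and $\alpha,\beta\ge0$. Assume that
\begin{equation}\label{eta}
\alpha T^2\le\eta:=\tfrac1{20}e^{-6-2\beta T^2}.
\end{equation}
For a sequence $h\to0$, let $z$ satisfy the equation in \eqref{sys} on $[0,T]$ at the sites with $|x_k-x_*|\le\frac25$, where $x_*$ may depend on $h$. Put $Z=D^2z$. Assume that on these sites, for all $t\in[0,T]$,
\[
\|Dz\|_\infty+\|Z\|\le M,\qquad|(Da)_k|\le\alpha+\beta|x_k-x_*|,\qquad z(T)=0 .
\]
If $Z(0)$ is supported in $|x_k-x_*|\le\eta$ and $\|VZ(0)\|\to0$, then $\|Z(0)\|\to0$.
\end{prop}

We apply it to the states
\begin{equation}\label{packet}
z^0_k=\delta'h^2\,\Phi\Big(\frac{x_k-x_*}\eta\Big)\cos\frac{\pi k}2,\qquad 0\ne\Phi\in C_c^\infty((0,1)),\quad\delta'>0 .
\end{equation}
Here $Dz^0=O(h)$ and $Vz^0=O(h^3)$ pointwise. Since $h^2D^2=4(V^2-I)$, we get
\[
D^2z^0=-4h^{-2}z^0+O(h),\qquad VD^2z^0=O(h).
\]
Thus $\|VD^2z^0\|\to0$, while $\|D^2z^0\|$ has a positive limit. Moreover $|z^0|_F\le\delta$ for $N$ large, if $\delta'$ is small enough.

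\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
Suppose that the stated trajectories from \eqref{packet} to $0$ exist for infinitely many $N$. We show that this contradicts Proposition \ref{trap}. Note that $|z|\le M$ bounds $Dz$ pointwise, by the discrete Sobolev inequality, and that $|(Da)_k|\le\|a'\|_\infty|(Dz)_k|$.

For (i), take $x_*=\frac12$, $\beta=0$ and $\alpha=\|a'\|_\infty cT^{-2}$. Condition \eqref{eta} holds with $c=e^{-6}/(20(1+\|a'\|_\infty))$.

For (ii), take $x_*=x_1$. Since $z_1\equiv0$, we have $z_0=z_2$, and the reflection $z_{2-k}=(-1)^kz_k$ extends $z$ to a solution on both sides of $x_*$. The bound on $\|D^2z\|$ persists, because $(D^2z)_1=0$ and $|(D^2z)_2|=|\ddot y_2|/h\le M$. Since $(Dz)_{2j-1}=\ddot y_j$ and $x_{2j-1}-x_*=(j-1)h$, the proposition applies with $\alpha=0$ and $\beta=\|a'\|_\infty M$. \qed

\medskip
\noindent{\bf Proof of (b)$\Rightarrow$(a) in Theorem \ref{T2}.}
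Suppose that $\sigma$ is affine near $0$ and that (b) holds. For $\mu$ small, the trajectories stay in the region where $a$ is constant, so $Da=0$. Apply (b) to \eqref{packet} with $x_*=\frac12$ and $z^1=0$. If $T<1$, extend the trajectories by $0$ up to time $1$. This contradicts Proposition \ref{trap} with $\alpha=\beta=0$. \qed

\section{Some models}

In each model, $\sigma$ is normalized as explained in Section 1.

\medskip\noindent{\bf Model 1:} the FPUT chain, $\sigma(r)=r+\alpha r^2+\beta r^3$. Theorem \ref{T1} applies when $\alpha\ne0$. By Theorem \ref{T2}, the chain is uniformly locally controllable from its two ends exactly when $(\alpha,\beta)\ne(0,0)$. If $\alpha=0$ and $\beta\ne0$, one control suffices near any small uniform strain $r_*\ne0$, provided the other end carries the constant load $\sigma(r_*)$.

\medskip\noindent{\bf Model 2:} the Toda chain, $\sigma(r)=1-e^{-r}$. Here $\sigma''(0)=-1$, and Theorems \ref{T1} and \ref{T2} both apply.

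\medskip\noindent{\bf Model 3:} isentropic gas dynamics in Lagrangian coordinates, with pressure $P(v)=v^{-s}$, $s\ge1$. Near a specific volume $v_*>0$, the semi-discrete staggered scheme without artificial viscosity is \eqref{chain} with $\sigma(r)=P(v_*)-P(v_*+r)$. Since $P'<0<P''$, Theorem \ref{T1} applies. The scheme is thus controllable uniformly in the mesh size by the pressure at one end, with the pressure at the other end held constant.

\appendix
\section{Proof of Proposition \ref{trap}}

We translate so that $x_*=0$ and work on the infinite lattice, with $\|f\|^2=h\sum_{k\in\mathbb Z}f_k^2$. Here $K$ denotes constants depending on $\sigma$, $M$ and $T$, but not on $h$ or on the integer $\ell$ introduced below. The symbol $o(1)$ refers to $h\to0$ with $\ell$ fixed, uniformly in $t$, in vector or operator norm.

\smallskip\noindent\emph{Step 1: localization.}
Let $\omega$ and $\tilde\omega$ be smooth even cutoffs, nonincreasing in $|x|$. We take $\omega=1$ for $|x|\le\frac18$ with support in $|x|<\frac14$, and $\tilde\omega=1$ for $|x|\le\frac3{10}$ with support in $|x|<\frac13$.

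Replace $(a_k)$ by the sequence that agrees with it near $x=0$ and whose difference is $\tilde\omega Da$. We keep the same notation. The coefficient is unchanged near the support of $\omega$. By summation by parts, each new $a_k$ is a convex combination of the old ones, with weights independent of $t$. Hence, on the whole lattice,
\[
\tfrac12\le a_k\le2,\qquad\|\dot a\|_\infty+\|Da\|_\infty+\|D^2a\|\le K .
\]
Let $X$ be multiplication by $\varrho(x_k)$, where $\varrho$ is smooth, $|\varrho|\le1$, $|\varrho'|\le1$, and $\varrho(x)=x$ for $|x|\le\frac13$. Then $|Da|\le\alpha+\beta|X|$ everywhere.

Call a sequence $c$ \emph{regular} if it is uniformly bounded and $\sup_k|c_{k+2}-c_k|=o(1)$. Since $h\|f\|_\infty\le h^{1/2}\|f\|$, the sequences $a$, $Da$ and $\tilde\omega Dz$ are regular. Call an operator \emph{admissible} if it is a sum of a fixed number of shifts multiplied by regular sequences. Examples are $X$, $V$, $hD$ and $A$. Admissible operators form an algebra. Both $X$ and $V^2$ commute with each of them up to $o(1)$; for $V^2$ this is because it involves only shifts by $0$ and $\pm2$.

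By \eqref{leib}, $\dot Z=ADZ+(D^2a)Dz+2V((Da)Z)$ near the support of $\omega$. For even $k$, Taylor's formula gives
\[
(D^2a)_k=a'(z_k)Z_k+\tfrac12a''(z_k)\big((Dz)_{k+1}^2+(Dz)_{k-1}^2\big)+O(h).
\]
Therefore $\tilde Z=\omega Z$ satisfies
\begin{equation}\label{Zeq}
\partial_t\tilde Z=AD\tilde Z+B\tilde Z+S_1+S_2+o(1),\qquad\tilde Z(T)=0 .
\end{equation}
Here $B$ is admissible, and $\|B\|+\|S_1\|+\|S_2\|\le K$. The term $S_1=A[\omega,D]Z$ is supported in $\frac1{10}\le|x|\le\frac13$. The term $S_2$, which comes from $a''$, is a regular sequence supported in $|x|\le\frac14$.

\smallskip\noindent\emph{Step 2: the weight.}
Let $Y=X^2+T^2V^2+\eta^2$. It is symmetric and $Y\ge\eta^2$. Both $Y$ and $Y^{-1}$ commute with admissible operators up to $o(1)$. Expanding $\|Yf\|^2$ and using $\langle X^2f,V^2f\rangle=\|XVf\|^2+o(1)\|f\|^2$, we get
\begin{equation}\label{Y}
\max\big(\|X^2f\|,\ T^2\|V^2f\|,\ T\|XVf\|,\ \eta T\|Vf\|\big)\le(1+o(1))\|Yf\| .
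\end{equation}
Consider
\[
W=[Y,AD]=A[X^2,D]+T^2[V^2,A]D .
\]
A direct computation gives $[X^2,D]=-2\varrho'XV+o(1)$. From $V^2=I+\frac{h^2}4D^2$, \eqref{leib} and $h\|D^2a\|_\infty=o(1)$, we obtain
\[
[V^2,A]D=\tfrac12V\,(Da)\,h^2D^2+o(1)=\tfrac12\,h^2D^2\,c\,V+o(1),\qquad c_k=(Da)_{k+1}.
\]
So $W$ is admissible up to $o(1)$. Since $\|h^2D^2\|\le4$,
\[
\|Wf\|\le(4+2\beta T^2)\|XVf\|+2\alpha T^2\|Vf\|+o(1)\|f\| .
\]
By \eqref{eta} and \eqref{Y},
\begin{equation}\label{W}
\|WY^{-1}\|\le\frac{6+2\beta T^2}T+o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the weighted estimate.}
Fix an integer $\ell\ge1$ and put $f=Y^{-\ell}\tilde Z$. We have
\[
[Y^{-\ell},AD]=-\sum_{j=1}^\ell Y^{-j}WY^{j-\ell-1}=-\ell\,WY^{-1}Y^{-\ell}+o(1).
\]
Hence \eqref{Zeq} gives
\[
\dot f=ADf+Bf-\ell\,WY^{-1}f+Y^{-\ell}(S_1+S_2)+o(1),\qquad f(T)=0 .
\]
By its support, $S_1=X^{2\ell}\tilde S_1$ with $\|\tilde S_1\|\le100^\ell K$. By regularity and bounded support, $S_2=V^{2\ell}S_2+o(1)$. By \eqref{Y}, asymptotic commutation and $T\ge1$, the operators $Y^{-\ell}X^{2\ell}$ and $Y^{-\ell}V^{2\ell}$ have norm at most $1+o(1)$. Thus
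\[
\|Y^{-\ell}(S_1+S_2)\|\le100^\ell K+o(1).
\]
We apply Gronwall's inequality to $\langle A^{-1}f,f\rangle^{1/2}$, backward from $t=T$. The term $ADf$ does not contribute, and passing to this norm at most doubles operator norms. With \eqref{W} and the definition of $\eta$, we find
\begin{equation}\label{upper}
\limsup_{h\to0}\|f(0)\|\le K\big(100\,e^{12+4\beta T^2}\big)^\ell=K(4\eta^2)^{-\ell}.
\end{equation}

On the other hand, $\tilde Z(0)=Z(0)$ and $\|VZ(0)\|\to0$. Since $V$ commutes with smooth functions of $X$ up to $o(1)$, induction on $\ell$ gives $f(0)=(X^2+\eta^2)^{-\ell}Z(0)+o(1)$. As $|X|\le\eta$ on the support of $Z(0)$,
\[
\|f(0)\|\ge(2\eta^2)^{-\ell}\|Z(0)\|-o(1).
\]
Together with \eqref{upper}, this shows that $\limsup_{h\to0}\|Z(0)\|\le K2^{-\ell}$. Letting $\ell\to\infty$ proves the proposition. \qed

\end{document}
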